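# A Signed Grammar for Counting Graphs of Any Given Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact counting schemes for $k$-connected graphs are classical for $k\le 3$, where they rest on canonical tree decompositions. In this article we give such a scheme for *every* $k$. The key ingredient is a dissymmetry theorem in which the decomposition tree is replaced by a contractible simplicial complex, built on the minimal vertex sets with fewer than $k$ neighbours. It yields a grammar with negative signs, which translates into a finite and explicit system of equations.

As a main application, for each fixed $k$ the labelled $k$-connected graphs on $n$ vertices are counted in polynomial time, with $O(n^6)$ arithmetic operations. The exponent does not depend on $k$, and the number of edges can be prescribed.

The dissymmetry theorem is compatible with automorphisms. This allows us to count *unlabelled* $k$-connected graphs in time $e^{O(\sqrt n)}$, a bound of the same form as that given by Pólya theory for all unlabelled graphs. Both results also hold for $k$-edge-connected graphs.

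## 1. Introduction

Counting graphs of given connectivity is one of the old problems of graphical enumeration, and it appears among the unsolved problems collected by Harary and Palmer [9, Chapter 10]. Labelled connected and 2-connected graphs were counted by Riddell and Uhlenbeck [15], and unlabelled 2-connected graphs by Robinson [16]. Labelled 3-connected graphs were counted by Wormald [22] and Walsh [20], and unlabelled ones by Walsh [21]; see also Robinson and Walsh [18]. For edge-connectivity, the case $k=2$ is due to Hanlon and Robinson [8] and the case $k=3$ to Pootheri [14]. For $k\ge4$ we know of no earlier method other than exhaustive generation, which has to visit $2^{\Theta(n^2)}$ graphs. For instance, the table of unlabelled 4-connected graphs in [13] stops at 12 vertices.

The solutions for $k=2,3$ use the tree of blocks and Tutte's tree of 3-connected components. Chapuy, Fusy, Kang and Shoilekova [4] turned these decompositions into a complete grammar; related work was done by Gagarin, Labelle, Leroux and Walsh [5]. The idea in [4] is to accept negative signs. By the *dissymmetry theorem* [1], or by Euler's relation in the case of maps, an unrooted object is an alternating sum of pointed objects, and these are easy to decompose. The grammar can then be read from top to bottom, so as to extract a highly connected family from a less connected one.

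For larger $k$ the obstacle is that separators cross. Canonical decompositions of 3-connected and of 4-connected graphs were found only recently, by Carmesin and Kurkofka [3] and by Kurkofka and Planken [10]. For general $k$, an approximate decomposition is given by Bourneuf, Carmesin, Kurkofka and Planken [2]. To our knowledge these decompositions have not led to counting formulas. In another direction, Zou et al. [23] count labelled graphs with any monadic second-order property in polynomial time, but only under a bound on the tree-width.

In this article we carry out the programme of [4] without a decomposition tree. What the dissymmetry theorem uses about a tree is that its Euler characteristic is 1. To each graph that is not $k$-connected we attach a simplicial complex with the same property (Theorem 3.2). Pointing at a face of this complex cuts out disjoint pieces of the graph, each with fewer than $k$ neighbours. These pieces play the role of the networks of [4]. They are attached to each other in finitely many ways, and the same identity applies inside each piece. The outcome is a closed system of equations (Theorem 4.2).

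From this system we obtain, for every fixed $k$, the number of labelled $k$-connected graphs by vertices and edges in polynomial time, with an exponent independent of $k$ (Theorem 5.1). The unlabelled numbers are obtained in time $e^{O(\sqrt n)}$ (Theorem 6.1), and edge-connectivity is treated in the same way (Theorem 7.1). Graphs of connectivity exactly $k$ are then counted by subtraction. Let us mention that the hidden constants grow quickly with $k$, and that we have not produced numerical tables.

Several other ingredients have known antecedents. Inclusion–exclusion over extremal pieces is Robinson's method for digraphs [17], and grouping overlapping pieces is the cluster method of Goulden and Jackson [7]. Lemma 2.3 is a variant of Mader's uncrossing argument for atoms [12]. In Section 5 we use ideas of Gessel [6], Lipshitz [11] and Strassen [19]. We prove everything that we need from these sources.

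**Outline.** Section 2 fixes the notation and studies minimal sets with few neighbours. Section 3 contains the dissymmetry theorem, which is translated into a grammar in Section 4. The applications to labelled and unlabelled enumeration are given in Sections 5 and 6. Section 7 deals with edge-connectivity.

## 2. Graphs and connectivity

### 2.1. Labelled and unlabelled counting

An integer $k\ge1$ is fixed throughout, and the constants in $O(\cdot)$ may depend on it. Graphs are finite and simple, $e(G)$ is the number of edges of $G$, and $[s]=\{1,\dots,s\}$. A graph is *$k$-connected* if it has more than $k$ vertices and remains connected after the deletion of any set of fewer than $k$ vertices.

Let $c_n(y)$ be the sum of $y^{e(G)}$ over the $k$-connected graphs on $[n]$, and let $\widetilde c_n(y)$ be the same sum over isomorphism classes. Burnside's lemma gives
$$\widetilde c_n(y)=\frac1{n!}\sum_{(G,\sigma)}y^{e(G)},\tag{1}$$
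where $G$ is a $k$-connected graph on $[n]$ and $\sigma$ is an automorphism of $G$.

### 2.2. Thin sets and ends

Let $G$ be a graph with vertex set $V$ of size $n$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$, and let $N[X]=X\cup N(X)$.

A nonempty set $X$ is *thin* if $|N(X)|<k$. An *end* is a thin set that is minimal for inclusion. An end is *proper* if it has at most $n-k$ vertices. For example, if $k=2$ and $G$ is connected with a cut vertex, the proper ends are the leaf blocks deprived of their cut vertex.

**Lemma 2.1.** *If $n\ge k+1$, then $G$ is $k$-connected if and only if it has no proper end.*

*Proof.* If $X$ is a proper end, then $|N[X]|\le n-1$. So deleting $N(X)$ disconnects $G$.

Conversely, suppose that $G-S$ is disconnected, with $|S|<k$, and let $X$ be a component. Then $X$ is thin and $N[X]\ne V$. If $|X|>n-k$, any subset of $X$ of size $n-k$ has at most $(n-1)-(n-k)=k-1$ neighbours. In all cases there is a thin set of size at most $n-k$, and it contains a proper end. ∎

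Given a family of ends, join two of them when they intersect. The *components* of the family are those of this intersection graph. A *cluster* is a nonempty family of ends with a single component, and its *support* is the union of its members.

**Lemma 2.2.** *The support of a cluster is thin.*

*Proof.* We have $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$. Hence $f(X)=|N(X)|=|N[X]|-|X|$ is submodular.

Let $X$ be thin, and let $C$ be an end that meets $X$ without being contained in it. By minimality of $C$ we have $f(X\cap C)\ge k>f(C)$, so
$$f(X\cup C)\le f(X)+f(C)-f(X\cap C)<f(X).$$
It remains to add the members of the cluster one at a time, each meeting the union of the previous ones. ∎

**Lemma 2.3.** *Let $C$ and $D$ be ends with $|D|\le|C|$. Then $D$ is either contained in $N[C]$ or disjoint from it.*

*Proof.* Suppose not, and put $a=|C\cap N(D)|$ and $b=|D\cap N(C)|$. The set $D'=D\setminus N[C]$ is a nonempty proper subset of $D$, so it is not thin. It has no neighbour in $C$, so
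$$N(D')\subseteq (N(D)\setminus C)\cup(D\cap N(C)).$$
Therefore $k\le|N(D)|-a+b$, which forces $b>a$.

Since $D$ meets $N[C]$, the set $C$ meets $N[D]$. If $C$ were not contained in $N[D]$, the same argument would give $a>b$. Hence $C\subseteq N[D]$, and
$$|C|=|C\cap D|+a<|C\cap D|+b\le|D|,$$
a contradiction. ∎

## 3. A dissymmetry theorem without a tree

Let $\sigma$ be an automorphism of $G$. For a $\sigma$-stable family $\mathcal F$ of ends, let $o(\mathcal F)$ be the number of orbits of $\sigma$ on $\mathcal F$. The *weight* of a $\sigma$-stable set $X\subseteq V$ is
$$w_\sigma(X)=\sum_{\mathcal K}(-1)^{o(\mathcal K)},$$
where $\mathcal K$ runs over the $\sigma$-stable clusters with support $X$. In particular $w_\sigma(\emptyset)=0$.

The ends contained in $X$ are determined by the edges that have an endpoint in $X$. With Lemma 2.2, this gives the following property.

> **(L)** The weight $w_\sigma(X)$ is invariant under isomorphism. It depends only on the edges with an endpoint in $X$ and on the action of $\sigma$ on $X$. It vanishes if $|N(X)|\ge k$.

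A *packing* of $X$ is a possibly empty set of disjoint nonempty subsets of $X$, called its *parts*. Define
$$S^m_\sigma(X)=\sum_{\mathcal P}\ \prod_{O}w_{\sigma^{|O|}}(X_O).$$
Here $\mathcal P$ runs over the $\sigma$-stable packings of $X$ whose parts have size at most $m$. The index $O$ runs over the orbits of $\sigma$ on $\mathcal P$, and $X_O$ is any part in $O$. The subscript $\sigma$ is omitted when $\sigma$ is the identity.

Call a family of ends *$m$-admissible* if each of its components has a support of size at most $m$.

**Lemma 3.1.** *We have $S^m_\sigma(X)=\sum_{\mathcal F}(-1)^{o(\mathcal F)}$, where $\mathcal F$ runs over the $\sigma$-stable $m$-admissible families of ends contained in $X$.*

*Proof.* The supports of the components of $\mathcal F$ form a $\sigma$-stable packing. Given this packing, $\mathcal F$ is specified by choosing, for each orbit $O$, an arbitrary $\sigma^{|O|}$-stable cluster with support $X_O$. The orbits of $\sigma^{|O|}$ on this cluster correspond bijectively to the orbits of $\sigma$ on the members of $\mathcal F$ that lie in the parts of $O$. ∎

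**Theorem 3.2 (Dissymmetry theorem for $k$-connectivity).** *Let $\sigma$ be an automorphism of a graph $G$ with $n$ vertices.*

*(a) If $X$ is thin and $\sigma$-stable, then $w_\sigma(X)=-S^{|X|-1}_\sigma(X)$.*

*(b) If $n\ge k+1$, then $S^{n-k}_\sigma(V)$ is equal to $1$ if $G$ is $k$-connected, and to $0$ otherwise.*

*Proof.* (a) Every family of ends in $X$ is $|X|$-admissible, and $X$ contains at least one end. So Lemma 3.1 gives $S^{|X|}_\sigma(X)=0$. The only packing with a part of size $|X|$ is $\{X\}$, and it contributes $w_\sigma(X)$.

(b) An $(n-k)$-admissible family consists of proper ends. If $G$ is $k$-connected, then by Lemma 2.1 only the empty family contributes.

Otherwise, consider the nonempty family of all proper ends. We claim that it has a *small* component, meaning one whose support has size at most $n-k$. Let $C$ be a proper end of maximum size. If $|C|=1$, every component is small.

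Suppose that $|C|\ge2$. Then each vertex of $C$ has degree at least $k$, so $k+1\le|N[C]|\le n-1$. The set $Y=V\setminus N[C]$ is nonempty and has fewer than $n-k$ vertices. It is thin because $N(Y)\subseteq N(C)$, so it contains a proper end. By Lemma 2.3, every proper end lies either in $N[C]$ or in $Y$. Hence some component has its support in $Y$, which proves the claim.

Now fix an end $D$ in a small component. All the images of $D$ under powers of $\sigma$ also lie in small components. So adding or removing the orbit of $D$ preserves $(n-k)$-admissibility: a component of the new family either lies within a small component or is a component of the old family. This operation is a sign-reversing involution on the terms of Lemma 3.1, and the sum is $0$. ∎

Let us compare this with the classical theorem. For $\sigma=\mathrm{id}$, the admissible families form a simplicial complex, and the proof shows that it is a cone when $G$ is not $k$-connected. Statement (b) then reads
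$$\#\text{vertices}-\#\text{edges}+\#\text{triangles}-\cdots=1.$$
It replaces the relation $\#\text{nodes}-\#\text{edges}=1$ that is applied in [4] to the decomposition trees.

## 4. Decomposition grammar

In this section $\sigma$ is the identity. We sum Theorem 3.2 over all graphs, and decompose a graph carrying a packing into its parts. The point is that the edges between two disjoint thin sets involve at most $k-1$ vertices on each side.

### 4.1. Networks

A *link* is a 0/1 matrix $\lambda$ with no zero row and no zero column, having $a(\lambda)\in[k-1]$ rows and $b(\lambda)\in[k-1]$ columns. We write $|\lambda|$ for its number of ones, and put
$$\varpi(\lambda)=\frac{y^{|\lambda|}}{a(\lambda)!\,b(\lambda)!}.$$

A *type* is a finite multiset $\tau=\lambda_1+\dots+\lambda_d$ of links, listed in some fixed order. We put $b(\tau)=\sum_h b(\lambda_h)$. Let $\mathcal T$ be the finite set of types with $b(\tau)\le k-1$. It includes the empty type $\emptyset$.

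A *$(\tau,q)$-network* with *interior* $X$ consists of:

- a graph $H$ on $X$ and $q$ further named vertices, called *free poles*, with no edge between two free poles;
- for each $h$, an injection $\iota_h$ from the rows of $\lambda_h$ to $X$.

Its *completion* is obtained from $H$ by adding one vertex, called a *rigid pole*, for each $h$ and each column $j$ of $\lambda_h$. This pole is joined to the vertices $\iota_h(u)$ with $\lambda_h(u,j)=1$. Weights are always computed in the completion.

We introduce the series
$$W_\tau(x;q)=\sum_{s\ge1}\frac{x^s}{s!}\sum y^{e(H)}\,w([s]),\qquad 
\Phi^m_{\tau,q}(x)=\sum_{s\ge0}\frac{x^s}{s!}\sum y^{e(H)}\,S^m([s]),$$
where the inner sums are over the $(\tau,q)$-networks with interior $[s]$. A superscript $\le m$ will denote truncation to degree at most $m$ in $x$.

Every rigid pole is a neighbour of the interior. So by (L), $W_\tau=0$ if $\tau\notin\mathcal T$. If $\tau\in\mathcal T$, a network of nonzero weight has $t\le k-1-b(\tau)$ non-isolated free poles, and these can be chosen in $\binom qt$ ways. Therefore
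$$W_\tau(x;q)\ \text{ is a polynomial in }q\text{ of degree at most }k-1-b(\tau).\tag2$$

### 4.2. Skeletons

A *skeleton* on $[r]$ assigns to each pair $i<j$ either nothing or a link $\lambda_{ij}$. In the second case $\lambda_{ji}$ denotes the transpose of $\lambda_{ij}$. The type of $i$ is $\mu_i=\sum_j\lambda_{ij}$.

Take variables $g=(g_\mu)_{\mu\in\mathcal T}$, and put $g_\mu=0$ for $\mu\notin\mathcal T$. Define
$$A_r(g)=\sum_{\text{skeletons on }[r]}\ \prod_{i<j}\varpi(\lambda_{ij})\prod_{i=1}^r g_{\mu_i},\qquad A(g)=\sum_{r\ge0}\frac{A_r(g)}{r!},$$
where a pair without a link contributes the factor $1$.

The series $A$ is the only non-elementary terminal series of the grammar. It counts decorated graphs of bounded degree, with no connectivity condition. A closed formula for it is given in Lemma 5.2.

### 4.3. The equation system

Fix $\tau\in\mathcal T$, and let $\Omega$ be the set of pairs $(h,u)$ such that $u$ is a row of $\lambda_h$. For $R\subseteq\Omega$, the type $\tau|R$ is obtained by keeping in each link the rows that belong to $R$, deleting the zero columns, and discarding the links with no row left.

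We use commuting variables $\varepsilon_\omega$, for $\omega\in\Omega$, subject to $\varepsilon_\omega^2=0$. We write
$$\varepsilon^R=\prod_{\omega\in R}\varepsilon_\omega,\qquad E_\tau=\prod_h\Big(1+\sum_u\varepsilon_{(h,u)}\Big).$$

**Proposition 4.1.** *For $\tau\in\mathcal T$ and $q,m\ge0$,*
$$\Phi^m_{\tau,q}=[\varepsilon^\Omega]\sum_{p\ge0}\frac{(xE_\tau)^p}{p!}\,(1+y)^{\binom p2+pq}\,A\big(g^{(p)}\big),\qquad 
g^{(p)}_\mu=\sum_{R\subseteq\Omega}\varepsilon^R\,W^{\le m}_{\mu+\tau|R}(x;p+q).\tag3$$

*Proof.* The left side is a weighted sum over networks that carry a packing. Number the parts $X_1,\dots,X_r$, at the cost of a factor $1/r!$. Let $U$ be the set of interior vertices that lie in no part, and let $p=|U|$.

By (L), a term vanishes unless all its parts are thin. We may therefore restrict the sum to the terms in which, for all $i<j$, the edges between $X_i$ and $X_j$ involve at most $k-1$ vertices on each side. If there are such edges, order the vertices involved on each side. This gives a link $\lambda_{ij}$, an injection of its rows into $X_i$, and an injection of its columns into $X_j$. The factor $\varpi(\lambda_{ij})$ counts these edges and compensates for the choice of the two orders. We have thus obtained a skeleton.

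Let $R_i\subseteq\Omega$ be the set of rows sent into $X_i$. Consider the edges of $H$ that lie inside $X_i$, or join $X_i$ to $U$ or to a free pole. Together with the injections into $X_i$, they form a $(\mu_i+\tau|R_i,\ p+q)$-network. Its rigid poles stand for distinct vertices of the original completion. So by (L), the weight of $X_i$ is the same in both completions.

Conversely, the original object is recovered from the following independent choices:

- a skeleton;
- disjoint sets $R_1,\dots,R_r\subseteq\Omega$, and for each $i$ a network of the above kind with an interior of size between $1$ and $m$;
- a map from the remaining rows to $U$, in which each vertex receives at most one row of each link;
- any set of edges among the $\binom p2+pq$ pairs that lie in $U$ or join $U$ to a free pole.

The first two choices are counted by $A(g^{(p)})$, the third by $E_\tau^p$, and the last by the power of $1+y$. Extracting $[\varepsilon^\Omega]$ ensures that each row is used exactly once. The product rule for exponential series gives (3). ∎

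**Theorem 4.2.** *For $\tau\in\mathcal T$, $0\le q\le k-1-b(\tau)$ and $s\ge1$,*
$$[x^s]\,W_\tau(x;q)=-[x^s]\,\Phi^{s-1}_{\tau,q}.\tag4$$
*Relations (2), (3) and (4) determine all the series $W_\tau$. Moreover, for $n\ge k+1$,*
$$c_n(y)=n!\,[x^n]\sum_{p\ge0}\frac{x^p}{p!}\,(1+y)^{\binom p2}\,A\Big(\big(W_\mu^{\le n-k}(x;p)\big)_{\mu\in\mathcal T}\Big).\tag5$$

*Proof.* If $b(\tau)+q\le k-1$, the interior of every $(\tau,q)$-network on $[s]$ is thin. Summing Theorem 3.2(a) over these networks gives (4).

By (3), the right side of (4) involves only coefficients of degree less than $s$. So (4) gives the coefficient of degree $s$ at $k-b(\tau)$ values of $q$, and by (2) interpolation gives it for all $q$.

Finally, summing Theorem 3.2(b) over all graphs on $[n]$ gives $c_n(y)=n![x^n]\Phi^{n-k}_{\emptyset,0}$, which is (5). ∎

### 4.4. An example

Take $k=2$ and $y=1$. The only link is the $1\times1$ matrix $\mathbf e$, and $A=\exp(g_\emptyset+g_{\mathbf e}^2/2)$. The system gives
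$$W_\emptyset(x;q)=-(1+q)x-q\frac{x^2}{2}+(2-10q)\frac{x^3}{6}+O(x^4),\qquad W_{\mathbf e}(x;q)=-x+O(x^4).$$
For $n=5$, the terms $p=5,4,\dots,0$ of (5) add up to
$$1024-1600+1120-720+400+14=238,$$
the known number of labelled 2-connected graphs on five vertices.

## 5. Application: labelled $k$-connected graphs can be counted in polynomial time

The goal of this section is the following result.

**Theorem 5.1.** *For every fixed $k$, the number of labelled $k$-connected graphs on $n$ vertices can be computed with $O(n^6)$ arithmetic operations on integers of $O(n^2)$ bits. The polynomial $c_n(y)$ can be computed with $O(n^6)$ operations on integers of $O(n^4)$ bits.*

By Theorem 4.2, the task is to evaluate the polynomials $A_r$. Expanding them in all their variables would give an exponent that depends on $k$. Instead we express $A_r$ as a Gaussian moment, deduce a linear recurrence in $r$, and show that this recurrence can be used at every point. The first two steps follow Gessel's treatment of graphs with restricted degrees [6] and Lipshitz's dimension count [11]. The third is Strassen's elimination of divisions [19].

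### 5.1. Expression for the series of skeletons

Take a variable $z_\lambda$ for each link, so that a type $\mu$ corresponds to a monomial $z^\mu$. Let $\mathbb A$ be the quotient of $\mathbb Q[y,g][z]$ by the ideal spanned by the $z^\mu$ with $\mu\notin\mathcal T$. Let $L:\mathbb A\to\mathbb Q[y,g]$ be the $\mathbb Q[y,g]$-linear map $z^\mu\mapsto g_\mu$.

The element $K(z,z')=\sum_\lambda\varpi(\lambda)\,z_\lambda z'_{\lambda^{T}}$ of $\mathbb A\otimes\mathbb A$ is symmetric and nilpotent. Hence
$$\log(1+K(z,z'))=\sum_{\mu,\nu}Q_{\mu\nu}\,z^\mu z'^\nu,\qquad Q_{\mu\nu}=Q_{\nu\mu}\in\mathbb Q[y].$$
Here and until the end of Section 5.2, the indices $\mu,\nu$ run over $\mathcal T\setminus\{\emptyset\}$. With new variables $u_\mu$, put
$$\Delta=\frac12\sum_{\mu,\nu}Q_{\mu\nu}\frac{\partial^2}{\partial u_\mu\partial u_\nu},\qquad 
\Psi=L\Big((1+K(z,z))^{-1/2}\exp\Big(\sum_\mu u_\mu z^\mu\Big)\Big).$$
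A product of $k$ non-constant monomials vanishes in $\mathbb A$. So $\Psi$ is a polynomial of degree at most $k-1$ in $u$.

**Lemma 5.2.** *We have $A_r=\big(e^\Delta\Psi^r\big)\big|_{u=0}$.*

*Proof.* Take $r$ copies $z_1,\dots,z_r$ of the set of variables $z$. By definition,
$$A_r=L^{\otimes r}\prod_{i<j}(1+K(z_i,z_j)).$$
With $\pi_\mu=\sum_i z_i^\mu$, taking logarithms shows that
$$\prod_{i<j}(1+K(z_i,z_j))=\exp\Big(\frac12\sum_{\mu,\nu}Q_{\mu\nu}\pi_\mu\pi_\nu\Big)\prod_i(1+K(z_i,z_i))^{-1/2}.$$
The first factor on the right is the value at $u=0$ of $e^\Delta\exp(\sum_\mu u_\mu\pi_\mu)$. Since $\exp(\sum_\mu u_\mu\pi_\mu)$ is a product over $i$, applying $L^{\otimes r}$ gives the result. ∎

### 5.2. A linear recurrence

**Lemma 5.3.** *There are an integer $d$ and polynomials $p_0,\dots,p_d\in\mathbb Z[r,y,g]$, not all zero, such that*
$$\sum_{j=0}^d p_j(r,y,g)\,A_{r+j}=0\qquad\text{for all }r\ge d.$$

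*Proof.* Consider the commuting operators
$$D_\mu=e^{-\Delta}u_\mu e^{\Delta}=u_\mu-\sum_\nu Q_{\mu\nu}\frac{\partial}{\partial u_\nu}.$$
Let $\alpha$ be a multi-index with $|\alpha|\le d$, and let $0\le j\le d\le r$. Each application of some $D_\mu$ lowers the exponent of $\Psi$ by one, and raises the degree in $u$ of the cofactor by at most $k$. Hence
$$D^\alpha\Psi^{r+j}=\Psi^{r-d}F_{\alpha,j},$$
where $F_{\alpha,j}\in\mathbb Q[r,y,g,u]$ has degree at most $2kd$ in $u$.

Put $\delta=|\mathcal T|-1$. There are $(d+1)\binom{d+\delta}{\delta}$ polynomials $F_{\alpha,j}$. They lie in a space of dimension $\binom{2kd+\delta}{\delta}$ over $\mathbb Q(r,y,g)$. So for $d$ large enough there is a nontrivial relation $\sum p_{\alpha,j}F_{\alpha,j}=0$ with $p_{\alpha,j}\in\mathbb Z[r,y,g]$.

Multiplying this relation by $\Psi^{r-d}$ and applying $e^\Delta$, we get
$$\sum_\alpha u^\alpha\sum_j p_{\alpha,j}\,e^\Delta\Psi^{r+j}=0.$$
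Choose $\alpha$ with $|\alpha|$ minimal such that some $p_{\alpha,j}$ is nonzero. By Lemma 5.2, the coefficient of $u^\alpha$ in this identity is $\sum_jp_{\alpha,j}A_{r+j}$. ∎

The recurrence is found by linear algebra, in a time that depends only on $k$.

### 5.3. Evaluating the system

**Lemma 5.4.** *Let $\xi=(y,g)$ be a point with coordinates in a commutative $\mathbb Q$-algebra $\mathcal R$. The values $A_0(\xi),\dots,A_n(\xi)$ can be computed with $O(n^2)$ operations in $\mathcal R$. All divisions are by members of a set of $O(n)$ nonzero integers of $O(\log n)$ bits, and this set does not depend on $\xi$.*

*Proof.* Let $J$ be the largest index with $p_J\ne0$. Fix an integer point $\xi^*$ at which $p_J(r,\xi^*)$ is a nonzero polynomial in $r$. Fix $r_0\ge d$ larger than all its real roots.

We work at the point $\xi(\theta)=\xi^*+\theta(\xi-\xi^*)$, in the ring $\mathcal R[\theta]/(\theta^{k^2n+1})$. The finitely many polynomials $A_r$ with $r<r_0+J$ are evaluated directly.

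For $r\ge r_0$, the constant term of $p_J(r,\xi(\theta))$ is the nonzero integer $p_J(r,\xi^*)$. So Lemma 5.3 determines $A_{r+J}(\xi(\theta))$. The coefficients of the recurrence have bounded degree in $\theta$, so each step costs $O(n)$ operations.

Finally, $A_r$ has degree $r$ in $g$ and degree at most $(k-1)^2r$ in $y$. For $r\le n$ the truncation in $\theta$ therefore loses nothing, and we can put $\theta=1$. ∎

*Proof of Theorem 5.1.* Give $y$ an integer value, and take $\mathcal R=\mathbb Q[x,\varepsilon]/(x^{n+1},\varepsilon_\omega^2)$. One operation in $\mathcal R$ costs $O(n^2)$ arithmetic operations.

Each $g^{(p)}_\mu$ is divisible by $x$, so only the terms with $p,r\le n$ matter in (3). By Lemma 5.4, one series $\Phi^m_{\tau,q}$ is computed modulo $x^{n+1}$ with $O(n^5)$ operations. Theorem 4.2 requires $O(n)$ such series, which gives the bound $O(n^6)$.

It remains to control the size of the numbers. Apart from those of Lemma 5.4, all divisions are by integers at most $n$. Let $B$ be the product of the absolute values of the distinct divisors; it has $O(n\log n)$ bits. The computation takes place in $\mathbb Z[1/B]$, so it can be performed modulo any integer coprime to $B$.

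For $y=1$ we use the modulus $1+2^{n^2}B$, which exceeds the answer. To obtain the whole polynomial, we take $y=2^{n^2}$ and the modulus $1+2^{n^4}B$. The coefficients of $c_n$ are then the digits of the answer in base $2^{n^2}$. ∎

## 6. Unlabelled $k$-connected graphs can be counted in time $e^{O(\sqrt n)}$

We now use Theorem 3.2 for arbitrary automorphisms.

**Theorem 6.1.** *For every fixed $k$, the polynomial $\widetilde c_n(y)$ can be computed with $e^{O(\sqrt n)}$ bit operations.*

The proof has three steps. First we define networks with a symmetry and write their equations. Then we give the analogue of Proposition 4.1. Finally we evaluate it by a recursion indexed by coloured integer partitions.

### 6.1. Networks with a symmetry

A *permuted set* is a finite set equipped with a permutation. If $F$ is a permuted set, then $F^{(\ell)}$ is the same set with the $\ell$-th power of the permutation.

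Consider a bipartite graph between a set $M$ of *marked vertices* and a set $P$ of *rigid poles*. Call it *bounded* if $|M|\le(k-1)^2$, $|P|\le k-1$, and every pole has degree between $1$ and $k-1$. A *germ* is a bounded bipartite graph with no isolated vertex, together with an automorphism that preserves both sides. There are finitely many germs up to isomorphism, including the empty one.

Let $\gamma$ be a germ on $(M,P)$, and let $F$ be a permuted set of free poles. A *$(\gamma,F)$-network of order $s$* consists of a permutation of $[s]$ and a graph $H$ on $M\sqcup[s]\sqcup F$ with no edge inside $F$. The permutations of $\gamma$, $[s]$ and $F$ together form a permutation $\sigma$, and we require $H$ to be $\sigma$-invariant. The interior is $X=M\sqcup[s]$, and weights are computed in the completion $H\cup\gamma$. Put
$$\widetilde W_{\gamma,F}(x,y)=\sum_{s\ge0}\frac{x^{|M|+s}}{s!}\sum y^{e(H)}w_\sigma(X),\qquad
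\widetilde\Phi^m_{\gamma,F}(x,y)=\sum_{s\ge0}\frac{x^{|M|+s}}{s!}\sum y^{e(H)}S^m_\sigma(X),$$
where the inner sums are over the networks of order $s$. These series depend only on the isomorphism class of $\gamma$ and on the cycle type of $F$.

Let $\widetilde W^\circ_{\gamma,F}$ be the part of $\widetilde W_{\gamma,F}$ that comes from networks with no isolated free pole. Property (L) gives
$$\widetilde W_{\gamma,F}=\sum_{\substack{F'\subseteq F\text{ stable}\\ |F'|\le k-1-|P|}}\widetilde W^\circ_{\gamma,F'}.\tag6$$
Theorem 3.2(a) gives
$$[x^j]\,\widetilde W_{\gamma,F}=-[x^j]\,\widetilde\Phi^{j-1}_{\gamma,F}\qquad\text{if }j\ge1\text{ and }|P|+|F|\le k-1.\tag7$$
Theorem 3.2(b), together with (1), gives
$$\widetilde c_n(y)=[x^n]\,\widetilde\Phi^{n-k}_{\emptyset,\emptyset}\qquad\text{if }n\ge k+1.\tag8$$

Suppose that the coefficient of $x^j$ in $\widetilde W_{\gamma,F}$ is known whenever $|P|+|F|\le k-1$. By induction on $|F|$, relation (6) gives this coefficient for the finitely many series $\widetilde W^\circ$ that occur in it. It then gives the coefficient for an arbitrary $F$, in time polynomial in $|F|$. So it remains to compute $\widetilde\Phi^m$ from the truncated series $\widetilde W^{\le m}$.

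### 6.2. The grammar with symmetries

Fix $m$. A *state* $\Sigma$ consists of:

- a permuted set $F_\Sigma$, and a permuted set of *nodes*;
- pairwise disjoint bounded bipartite graphs $B_i$, one for each node $i$;
- an automorphism $\sigma$ of $\bigsqcup_iB_i$ that preserves both sides and moves the $B_i$ according to the permutation of the nodes.

Let $E$ be a $\sigma$-stable set of edges, each joining marked vertices of two different nodes. For every vertex $v$ of another node that is joined by $E$ to $B_i$, add to $B_i$ a new pole, adjacent to the $E$-neighbours of $v$ in $B_i$. Call the result $B_i(E)$.

For an orbit $O$ of nodes, with a chosen representative $i$, let $\gamma_O(E)$ be $B_i(E)$ equipped with the automorphism induced by $\sigma^{|O|}$. Define
$$Z(\Sigma)=\sum_E y^{|E|}\prod_O\widetilde W^{\le m}_{\gamma_O(E),\,F_\Sigma^{(|O|)}}\big(x^{|O|},y^{|O|}\big).\tag9$$
A factor is $0$ if $\gamma_O(E)$ is not a germ, and truncation is performed before substitution.

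Now fix $\gamma$ and $F$. A *layout* of format $(a,r)$ consists of:

- a permutation of $[a]$ and a permutation of $[r]$;
- a stable subset $U$ of $M\sqcup[a]$;
- an equivariant map from $(M\sqcup[a])\setminus U$ to $[r]$, whose fibres have size at most $(k-1)^2$ and may be empty.

A layout $\Lambda$ defines a state $\Sigma_\Lambda$, with node set $[r]$ and with $F_{\Sigma_\Lambda}=U\sqcup F$. The marked vertices of $B_i$ are those of the fibre of $i$. Its poles are private copies of the poles of $\gamma$ that are adjacent to this fibre, with their edges to the fibre.

**Proposition 6.2.** *We have*
$$\widetilde\Phi^m_{\gamma,F}=\sum_{a,r\ge0}\frac1{a!\,r!}\sum_{\Lambda}x^{|U|}\,Z(\Sigma_\Lambda)\prod_\omega\big(1+y^{|\omega|}\big).\tag{10}$$
*Here $\Lambda$ runs over the layouts of format $(a,r)$, and $\omega$ runs over the orbits of two-element subsets of $U\sqcup F$ that are not contained in $F$.*

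*Proof.* Consider a network with a stable packing whose contribution is nonzero. All its parts are thin. Number them $X_1,\dots,X_r$, at the cost of a factor $1/r!$. Then $\sigma$ induces a permutation of $[r]$. Let $U$ be the set of interior vertices that lie in no part, and let $E$ be the set of edges between different parts.

Call a vertex of $X_i$ *marked* if it belongs to $M$ or is incident to $E$. The set $X_i$ has at most $k-1$ neighbours in $P$ and in the other parts. Each of them has at most $k-1$ neighbours in $X_i$, because $\gamma$ is bounded and the other parts are thin. So $X_i$ has at most $(k-1)^2$ marked vertices.

Split $[s]$ into the following stable subsets. The first consists of the vertices that are marked or lie in $U$. After relabelling it by $[a]$ in increasing order, we get a layout, and each $\gamma_O(E)$ is a germ. The other subsets are indexed by the orbits $O$ on $[r]$: the set $T_O$ consists of the unmarked vertices in the parts of $O$. Summing over the ways to distribute the labels turns the factor $1/s!$ into $1/(a!\prod_O|T_O|!)$.

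Let $O$ have length $\ell$ and representative $i$, and write $|T_O|=\ell j$. To specify how $T_O$ is shared among the parts and how $\sigma$ acts on it, we choose:

- an ordered partition of $T_O$ into $\ell$ sets of size $j$;
- $\ell-1$ bijections between consecutive sets;
- the permutation induced by $\sigma^\ell$ on $T_O\cap X_i$.

The first two choices can be made in $\frac{(\ell j)!}{j!^{\ell}}\,j!^{\ell-1}=(\ell j)!/j!$ ways. So the factor $1/|T_O|!$ becomes $1/j!$.

Next consider the edges that lie inside the parts of $O$ or join these parts to $U\sqcup F$. They are the translates of those at $X_i$, which form an arbitrary $\sigma^\ell$-stable set. Thus the remaining data at $X_i$ are exactly a $(\gamma_O(E),(U\sqcup F)^{(\ell)})$-network of order $j$, with an interior of size at most $m$. Each of its interior vertices and edges is repeated $\ell$ times. By (L), its weight is $w_{\sigma^\ell}(X_i)$. This gives the factor of $O$ in (9).

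The edges inside $U$ or between $U$ and $F$ form an arbitrary union of orbits, which gives the product over $\omega$.

Conversely, any such choices in which all the $\gamma_O(E)$ are germs produce a network with a numbered stable packing. Its marked vertices are the prescribed ones, since a germ has no isolated vertex. Hence the nonzero terms of the two sides correspond. ∎

### 6.3. Evaluating the system

We use the following standard fact. If parts come in a bounded number $c$ of colours, the number of integer partitions of size at most $n$ is $e^{O(\sqrt n)}$. Indeed, for every $t>0$ it is at most
$$e^{tn}\prod_{\ell\ge1}(1-e^{-t\ell})^{-c}\le e^{tn+c\pi^2/(6t)},$$
and one takes $t=n^{-1/2}$.

*Proof of Theorem 6.1.* All series are taken modulo $x^{n+1}$ and $y^{n^2}$. We evaluate (10) for $|F|\le k-1$. Each node contributes a factor $x$, so only the layouts with $|U|+r\le n$ matter.

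*The sum over layouts.* The summand is invariant under relabelling of $[a]$ and $[r]$. So we can sum over isomorphism classes, replacing $1/(a!\,r!)$ by $1/|\mathrm{Aut}\,\Lambda|$.

Call *head* of a layout the part formed by $M$, the nodes whose fibre meets $M$, and these fibres. The head is stable and has bounded size. The rest of the layout is a disjoint union of pieces of two sorts:

- A cycle of $U\setminus M$ of length $\ell$. It has $\ell$ automorphisms.
- An orbit of $\ell$ nodes with their fibres. It is determined up to isomorphism by $\ell$ and by the cycle type $\rho$ of $\sigma^\ell$ on one fibre. It has $\ell z_\rho$ automorphisms, where $z_\rho$ is the order of the centraliser of a permutation of type $\rho$.

Thus a class is a head together with a partition whose parts come in boundedly many colours. The $e^{O(\sqrt n)}$ classes can be listed. The number $|\mathrm{Aut}\,\Lambda|$ is the number of automorphisms of the head, multiplied by $\beta^jj!$ for each kind of piece that occurs $j$ times and has $\beta$ automorphisms.

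*The values $Z(\Sigma)$.* Consider the states with at most $n$ nodes and with $|F_\Sigma|\le n+k$. The isomorphism class of such a state is given by the cycle type of $F_\Sigma$ and by the multiset, over the orbits $O$, of the pairs
$$\big(|O|,\ \text{isomorphism class of }(B_i,\sigma^{|O|})\big),\qquad i\in O.$$
This description is computable in polynomial time, and there are $e^{O(\sqrt n)}$ classes. We tabulate $Z$ on the classes by increasing number of nodes, starting with $Z=1$ when there is no node.

Given $\Sigma$, choose an orbit $O$ with representative $i$. Write $E=E_1\sqcup E_2$, where $E_1$ consists of the edges incident to the nodes of $O$. The set $E_1$ is determined by its edges at the node $i$. There are at most $(k-1)^2$ of these when $\gamma_O(E)$ is a germ. So there are $n^{O(1)}$ relevant choices of $E_1$, and each of them determines the factor of $O$ in (9).

Discard the choice of $E_1$ if some $B_j(E_1)$ is not bounded, since $B_j(E)$ is then not bounded either. Otherwise, let $\Sigma'$ be the state obtained by deleting the nodes of $O$ and replacing each remaining $B_j$ by $B_j(E_1)$. We have $B_j(E)=(B_j(E_1))(E_2)$. Hence the sum over $E_2$ of $y^{|E_2|}$ times the remaining factors is $Z(\Sigma')$, which is already known. So each entry of the table costs $n^{O(1)}$ operations.

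*Conclusion.* We apply this procedure for $m=0,1,\dots,n-k$, using (6) and (7) after each step and (8) at the end. The total is $e^{O(\sqrt n)}$ arithmetic operations. All prime factors of the denominators are at most $n+k^2$. So we can compute modulo $1+2^{n^2}(n+k^2)!$, which exceeds every coefficient of $\widetilde c_n$. Each operation then takes polynomial time. ∎

## 7. Adapting the grammar to edge-connectivity

Let $\partial(X)$ be the number of edges between $X$ and $V\setminus X$. A graph with $n\ge2$ vertices is *$k$-edge-connected* if $\partial(X)\ge k$ for every nonempty $X\ne V$.

**Theorem 7.1.** *Theorems 5.1 and 6.1 also hold for $k$-edge-connected graphs.*

*Proof.* Call now a nonempty set $X$ thin if $\partial(X)<k$, and define ends, clusters and weights accordingly.

Distinct ends $C$ and $D$ are disjoint. Otherwise $C\setminus D$ and $D\setminus C$ would be nonempty proper subsets of $C$ and $D$, and counting edges would give
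$$2k\le\partial(C\setminus D)+\partial(D\setminus C)\le\partial(C)+\partial(D)\le2k-2.$$
So every cluster is a single end. Since $|N(X)|\le\partial(X)$, property (L) holds. Lemma 3.1 and Theorem 3.2(a) keep their proofs.

Every family of ends different from $V$ is $(n-1)$-admissible, and there is no such end exactly when $G$ is $k$-edge-connected. Hence $S^{n-1}_\sigma(V)$ is the indicator of $k$-edge-connectivity.

Relations (2), (3), (6) and (10) use only (L), so they remain valid. Formulas (5) and (8) hold with $n-1$ in place of $n-k$.

It remains to determine the series of networks. Suppose first that there is no free pole. If the rigid poles carry at least $k$ edges, the series is zero. Otherwise the interior is always thin, and (4) or (7) applies.

Free poles are reduced to rigid ones as follows. In a network of nonzero weight they carry at most $k-1$ edges. In the labelled case, let $\kappa_a$ be the link formed by a single column of $a$ ones. A free pole of degree $a$ becomes a copy of $\kappa_a$ in $a!$ ways, so
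$$W_\tau(x;q)=\sum_{t=0}^{k-1}\binom qt\sum_{a_1,\dots,a_t\in[k-1]}\frac{y^{a_1+\dots+a_t}}{a_1!\cdots a_t!}\,W_{\tau+\kappa_{a_1}+\dots+\kappa_{a_t}}(x;0).$$

In the unlabelled case we mark the $j$ neighbours of $F$ that lie outside $M$, and get
$$\widetilde W^\circ_{\gamma,F}=\sum_{j=0}^{k-1}\frac1{j!}\sum_{\gamma'}y^{e(\gamma')-e(\gamma)}\,\widetilde W_{\gamma',\emptyset}.$$
Here $\gamma'$ runs over the germs on $(M\sqcup[j],\,P\sqcup F)$ that extend the given permutations and in which the poles of $P$ keep their neighbourhoods.

Both sums have a bounded number of terms and preserve the degree in $x$. The algorithms of Sections 5 and 6 therefore apply with the same costs. ∎
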